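\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Imn}{\operatorname{Im}}
\newcommand{\Ren}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}

\title[A short proof of scattering below the ground state]
{A short proof of scattering below the ground state for the three-dimensional focusing energy-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40}
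\keywords{nonlinear Schr\"odinger equation, scattering, ground state, interaction Morawetz estimates}

\begin{document}
\begin{abstract}
Su and Zhao recently showed that solutions of the focusing quintic
Schr\"odinger equation on $\R^3$ scatter when their energy and gradient
norm lie below those of the ground state. We give a short proof of this
theorem. After the Kenig--Merle reduction, we subtract a free wave from
the critical element instead of projecting it to high frequencies. The
difference has finite mass. One double time integral of
$\|u(t)\|_{L^5}^5$ controls this mass and every error in the
interaction Morawetz identity. As a result, it is enough to use a fixed
weight that depends on a single coordinate. The proof needs no
long-time Strichartz estimate, no time-dependent radius, and no
separate treatment of frequency cascades.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

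\subsection{The main result}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:nls}
 (\ii\partial_t+\Delta)u=-F(u),\qquad F(u)\coloneqq|u|^4u,\qquad
 u(0)=u_0\in\dot H^1(\R^3).
\end{equation}
By a solution on an interval $I$ we mean a function in $C(I;\dot H^1)$
that obeys Duhamel's formula and has finite $L^{10}_{t,x}$ norm on
compact subintervals. Solutions conserve the energy
$E(u)\coloneqq\frac12\|\nabla u\|_2^2-\frac16\|u\|_6^6$. The equation
and the energy are invariant under
$u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$.

The ground state $W(x)\coloneqq(1+|x|^2/3)^{-1/2}$ is a
time-independent solution, so it does not scatter. Put
$G\coloneqq\|\nabla W\|_2^2$. Then $E(W)=G/3$, and the inequality of
Aubin \cite{Aubin} and Talenti \cite{Talenti} reads
\begin{equation}\label{eq:sharp}
 \|v\|_6^6\le G^{-2}\|\nabla v\|_2^6.
\end{equation}
Our aim is a simple proof of the following theorem of Su and Zhao
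\cite{SZ}.

\begin{theorem}\label{thm:main}
Let $u_0\in\dot H^1(\R^3)$ satisfy
\begin{equation}\label{eq:threshold}
 E(u_0)<E(W),\qquad \|\nabla u_0\|_2<\|\nabla W\|_2.
\end{equation}
Then the maximal solution of \eqref{eq:nls} lies in
$C(\R;\dot H^1)\cap L^{10}_{t,x}(\R\times\R^3)$, and there are
$u_\pm\in\dot H^1$ with
$\|u(t)-e^{\ii t\Delta}u_\pm\|_{\dot H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{remark}
The rigidity argument uses the thresholds only to bound
$\|\nabla u\|_2$ and to prove \eqref{eq:coercive} below. For the
defocusing equation the sextic term has the favorable sign, and
\eqref{eq:coercive} is not needed. The argument therefore also excludes
the almost periodic solutions that arise in \cite{KVquintic}.
\end{remark}

\subsection{Earlier work and the problem of infinite mass}
Scattering for the defocusing quintic equation on $\R^3$ is due to
Bourgain \cite{Bourgain} for radial data and to Colliander, Keel,
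Staffilani, Takaoka and Tao \cite{CKSTT} in general. Killip and Visan
\cite{KVquintic} gave another proof using long-time Strichartz
estimates. For the focusing equation, Kenig and Merle \cite{KM} treated
radial data in dimensions $3\le d\le5$. The symmetry assumption was
removed by Killip and Visan \cite{KVfocus} for $d\ge5$ and by Dodson
\cite{Dodson4} for $d=4$.

The interaction Morawetz identity \cite{CKSTT04} can follow a moving
concentration point, but it requires finite mass. When $d=3$,
compactness of the orbit does not imply finite mass, as $W$ shows. We
know of two proofs of Theorem~\ref{thm:main}, by Su and Zhao \cite{SZ}
and by Chung and Han \cite{CH}. Both apply the identity to $P_{>\nu}u$,
and both then face three difficulties.

First, the projection creates the source $P_{\le\nu}F(u)$. It is
handled by long-time Strichartz estimates in \cite{SZ} and by a
frequency-gap estimate in \cite{CH}. Second, the errors are bounded in
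terms of $\int\|P_{>\nu}u\|_4^4\dd t$. To dominate this quantity, the
radius of the weight is made to vary with the solution. Third, the
weights are radial, so coercivity requires weighted Sobolev
inequalities for angular derivatives. None of the three arises here.

We do borrow several ideas from these papers. From \cite{SZ} come the
use of $\|F(u(t))\|_1$ as the basic quantity, the directional gain
obtained by dilating one coordinate, the splitting into a core and an
exterior region, and the supremum of time averages used to close the
estimate. The cancellations in \eqref{eq:sources} are those of
\cite[Section~6]{SZ}, which builds on \cite{KVquintic}. As in
\cite{CH}, we treat all behaviors of the frequency scale at once and
finish by showing that the mass vanishes.

Interaction weights depending on one coordinate are due to Planchon and
Vega \cite{PV}; see also \cite{CGT}. Subtracting a free wave is
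familiar from the high--low method \cite{Bourgain98} and from the
theory with random data \cite{KMV}. The contribution of this paper is
the choice \eqref{eq:split} of that wave, the resulting estimate
\eqref{eq:morawetz}, and the one-dimensional coercivity argument.

\subsection{Outline of the proof}
\paragraph{\textbf{\upshape The free wave.}}
A counterexample would yield a nonzero solution $u$ on $[0,\infty)$
with precompact orbit modulo symmetries. We first show that
$f(t)\coloneqq\|F(u(t))\|_1$ is bounded. For a terminal time $\tau$, let
$z$ be the free wave that equals $P_{\le\nu}u(\tau)$ at time $\tau$, and
let $h=u-z$. Then $h$ has finite mass, and its forcing is exactly
$F(u)$. Every error in the conservation laws for $h$ is bounded by
$|F(u)||z|$ or $|F(u)||\nabla z|$. Moreover, $z$ is the Duhamel integral
of $P_{\le\nu}F(u)$ over times after $\tau$. The dispersive estimate
therefore controls these errors by
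\[
 \Theta(\tau)=\int_0^\tau\!\!\int_\tau^\infty
 \frac{f(t)f(s)}{(s-t)^{3/2}}\dd s\dd t.
\]

\paragraph{\textbf{\upshape A fixed one-dimensional weight.}}
We use the interaction weight whose second derivative is
$e^{-|x_1-y_1|/R}$, with $R$ large and fixed. The kinetic and potential
terms then carry the same scalar weight $w(x_1)$. Where $h$
concentrates, $w$ is almost constant and the sharp Sobolev inequality
gives coercivity. Elsewhere we apply the Sobolev inequality on the
planes $x_1=\text{const}$. The kinetic term controls $f^4$, and we
obtain
\[
 \int_0^\tau f^4\dd t\lesssim(1+\Theta(\tau))^{3/2}.
\]

\paragraph{\textbf{\upshape Closing the estimate.}}
After averaging in $\tau$, the quantity $\Theta$ behaves like
$(\int f^4)^{1/2}$. The last inequality is thus sublinear in
$\int f^4$, and it gives $f\in L^4(0,\infty)$. It follows that
$\Theta(\tau_n)\to0$ for some $\tau_n\to\infty$. Since $\Theta$ also
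bounds the mass, $u=0$.

\subsection{Organization and notation}
Section~\ref{sec:reduction} lists the results we quote, constructs the
critical element, and derives the interaction identity.
Section~\ref{sec:low} bounds $f$ and estimates the free wave.
Section~\ref{sec:coercivity} proves coercivity, and
Section~\ref{sec:morawetz} concludes.

We write $\|\cdot\|_p$ for spatial $L^p$ norms. Let $P_{\le L}$ be the
Fourier multiplier with symbol $\chi(\xi/L)$. Here $\chi$ is smooth and
radial, $0\le\chi\le1$, $\chi=1$ for $|\xi|\le1$, and $\chi=0$ for
$|\xi|\ge2$. Put $P_L=P_{\le L}-P_{\le L/2}$ and $P_{\le\infty}=1$. The
letters $L,M$ denote dyadic numbers. Unless they are called absolute,
implicit constants may depend on the critical element. They never
depend on $t,\tau,T,\nu,L$ or $M$.

We split $x=(x_1,x_\perp)\in\R\times\R^2$ and set
\[
 \langle g\rangle(x_1)\coloneqq\int_{\R^2}g(x_1,x_\perp)\dd x_\perp.
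\]
Primes and convolutions refer to the variable $x_1$.

\section{Reduction to a spacetime estimate}\label{sec:reduction}

\subsection{The critical element}
Besides Sobolev and Bernstein inequalities, we use the following
results.

\begin{enumerate}
\item[(A)] \emph{Linear estimates.} We have
$\|e^{\ii t\Delta}\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$, and hence
\begin{equation}\label{eq:dispersive}
 \|P_Le^{\ii t\Delta}\|_{L^1\to L^\infty}\lesssim\min\{L^3,|t|^{-3/2}\}.
\end{equation}
If $(\ii\partial_t+\Delta)v=H\in L^2_tL^{6/5}_x$ and $v(t_0)\in L^2$,
then by \cite{KT}, $v\in C_tL^2_x$ and
\[
 \|v\|_{L^\infty_tL^2_x}+\|v\|_{L^2_tL^6_x}
 \lesssim\|v(t_0)\|_2+\|H\|_{L^2_tL^{6/5}_x}.
\]

\item[(B)] \emph{Local theory} (\cite{CW}, \cite[Section~2]{KM}). Each
datum in $\dot H^1$ has a unique maximal solution. On compact time
intervals, $\nabla u\in L^2_tL^6_x$, and so
$\nabla F(u)\in L^2_tL^{6/5}_x$. The mass $\|u\|_2^2$ is conserved if it
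is finite. A maximal solution with finite $L^{10}_{t,x}$ norm is global
and scatters. If $u$ exists on $[0,T]$ and $u_n(0)\to u(0)$ in
$\dot H^1$, then $u_n$ exists on $[0,T]$ for large $n$, and $u_n\to u$
in $C([0,T];\dot H^1)$.

\item[(C)] \emph{Energy trapping} (\cite[Theorem~3.9]{KM}). If
\eqref{eq:threshold} holds, then $\sup_t\|\nabla u(t)\|_2^2<G$.

\item[(D)] \emph{Concentration compactness}
(\cite[Propositions~4.1 and~4.2]{KM}, which do not assume radial
symmetry). Write $g_{N,y}v(x)\coloneqq N^{1/2}v(N(x-y))$. If
Theorem~\ref{thm:main} is false, there is a nonzero solution $U$ that
obeys \eqref{eq:threshold} and has the following property. On its
maximal forward lifespan, $U(t)\in g_{\lambda(t),y(t)}\cC$ for some
functions $\lambda,y$ and some compact set $\cC\subset\dot H^1$.
\end{enumerate}

The next statement is a standard consequence; see
\cite{KM,KVfocus,CH}, and \cite{TVZ} for the origin of
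\eqref{eq:weak}. We include the proof.

\begin{proposition}\label{prop:reduction}
If Theorem~\ref{thm:main} is false, there are a solution $u$ on
$[0,\infty)$ obeying \eqref{eq:threshold}, a compact set
$\cC\subset\dot H^1\setminus\{0\}$, and functions $N(t)\ge1$ and $x(t)$
such that $u(t)\in g_{N(t),x(t)}\cC$ for all $t\ge0$. Moreover,
\begin{equation}\label{eq:weak}
 e^{-\ii t\Delta}u(t)\rightharpoonup0\quad\text{in }\dot H^1
 \text{ as }t\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
In (D), take $\cC$ to be the closure of the normalized orbit of $U$
together with its complex conjugate. By (C) and \eqref{eq:sharp}, every
element of $\cC$ obeys \eqref{eq:threshold} and has energy $E(U)>0$. In
particular, $0\notin\cC$.

\emph{Step 1: A lower bound for the scale.} If $v_n\in\cC$ and
$|\log N_n|+|y_n|\to\infty$, then $g_{N_n,y_n}v_n\rightharpoonup0$. It
follows that $\cS\coloneqq\bigcup_{N\ge1/2,\,y\in\R^3}g_{N,y}\cC$ is
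closed. It also follows that $\lambda$ is bounded away from zero on
compact intervals.

If $\inf\lambda>0$, take $u=U$. Otherwise, choose $t_n$ with
$\lambda_n\coloneqq\lambda(t_n)\to0$ and $\lambda\ge\lambda_n/2$ on
$[0,t_n]$. The solutions
\[
 u_n(t)\coloneqq\overline{g_{\lambda_n,y(t_n)}^{-1}U(t_n-\lambda_n^{-2}t)},
 \qquad 0\le t\le s_n\coloneqq\lambda_n^2t_n,
\]
take values in $\cS$. Along a subsequence, $u_n(0)$ converges in $\cC$.
Let $u$ be the solution with the limiting datum, and let $[0,T_+)$ be
its forward lifespan.

Suppose that $s_n\to s<T_+$ along a subsequence. Then
$u_n(s_n)\to u(s)\ne0$ by (B). However, $u_n(s_n)\rightharpoonup0$,
because $u_n(s_n)$ is a translate of $\overline{U(0)}$ dilated by
$\lambda_n^{-1}\to\infty$. Hence $\liminf s_n\ge T_+$, and (B) gives
$u(t)\in\cS$ on $[0,T_+)$. In either case, one rescaling of $u$ gives
$N(t)\ge1$ on its forward lifespan $[0,T_+)$.

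\emph{Step 2: The weak limit.} Let $t_n\to T_+$. Along a subsequence,
$u(t_n)=g_{N(t_n),x(t_n)}v+o(1)$ with $v\in\cC$, and
$N(t_n)\to N_*\in[1,\infty]$. If $N_*=\infty$, then
$e^{-\ii t_n\Delta}u(t_n)$ escapes to high frequencies and tends weakly
to zero. If $N_*<\infty$, then $u(t_n)$ converges modulo translations.
By (B), $u$ exists for a fixed time beyond each $t_n$, so $T_+=\infty$.
Dispersive decay and density then give
$\|e^{-\ii t_n\Delta}u(t_n)\|_6\to0$. Thus
$e^{-\ii t\Delta}u(t)\rightharpoonup0$ as $t\to T_+$.

\emph{Step 3: Global existence.} Since $\|F(u)\|_{6/5}\lesssim1$, (A)
gives $\|u(t)-e^{\ii(t-\tau)\Delta}u(\tau)\|_2\lesssim(\tau-t)^{1/2}$
for $t<\tau<T_+$. If $T_+<\infty$, letting $\tau\to T_+$ yields
$\|u(t)\|_2\lesssim(T_+-t)^{1/2}$. Conservation of mass then forces
$u=0$, a contradiction.
\end{proof}

From now on, $u$ denotes this solution. By \eqref{eq:weak} and Duhamel's
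formula,
\begin{equation}\label{eq:no-waste}
 e^{\ii(t-\tau)\Delta}u(\tau)
 =-\ii\lim_{T\to\infty}\int_\tau^Te^{\ii(t-s)\Delta}F(u(s))\dd s,
 \qquad 0\le t\le\tau,
\end{equation}
weakly in $\dot H^1$. Compactness of $\cC$ and $N(t)\ge1$ give
\begin{equation}\label{eq:eta}
 \eta_\nu\coloneqq\sup_{t\ge0}\|\nabla P_{\le\nu}u(t)\|_2\to0
 \quad\text{as }\nu\to0.
\end{equation}

\subsection{The spacetime estimate}
Define
\begin{equation}\label{eq:Theta}
 f(t)\coloneqq\|F(u(t))\|_1=\|u(t)\|_5^5,\qquad
 \Theta(\tau)\coloneqq\int_0^\tau\!\!\int_\tau^\infty
 \frac{f(t)f(s)}{(s-t)^{3/2}}\dd s\dd t.
\end{equation}
Lemma~\ref{lem:L5} will show that $f$ is bounded, so
$\Theta(\tau)<\infty$. The main estimate is the following one, which is
proved in Section~\ref{sec:morawetz}.

\begin{proposition}\label{prop:morawetz}
For every $\tau>0$,
\begin{equation}\label{eq:morawetz}
 \int_0^\tau f(t)^4\dd t\lesssim(1+\Theta(\tau))^{3/2}.
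\end{equation}
\end{proposition}

\subsection{The one-dimensional interaction identity}
For $R\ge1$, put
\[
 \phi(x_1)\coloneqq e^{-|x_1|/R},\qquad
 \Phi(x_1)\coloneqq\int_0^{x_1}\phi,\qquad\text{so that }|\Phi|\le R.
\]
For nonnegative $v\in H^1(\R^3)$, define the functions
\[
 a_q\coloneqq\langle v^q\rangle,\qquad n\coloneqq a_2,\qquad
 e_1\coloneqq\langle(\partial_1v)^2\rangle,\qquad
 e_\perp\coloneqq\langle|\nabla_\perp v|^2\rangle,\qquad
 w\coloneqq\phi*n
\]
of $x_1$, and the kinetic and potential forms
\[
 K(v)\coloneqq\int_\R we_1,\qquad V(v)\coloneqq\int_\R wa_6.
\]
For complex $h\in H^1$, these symbols refer to $v=|h|$. We also set
\[
 j\coloneqq\langle\Imn(\bar h\partial_1h)\rangle,\qquad
 \cM(h)\coloneqq\int_\R(\Phi*n)\,j.
\]
The next lemma is a forced form of the identity in \cite{PV}.

\begin{lemma}\label{lem:interaction}
Let $(\ii\partial_t+\Delta)h=-H$ on $[0,\tau]$, where $h\in C_tH^1_x$,
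$\nabla h\in L^2_tL^6_x$, $H\in C_tL^{6/5}_x$ and
$\nabla H\in L^2_tL^{6/5}_x$. Put
\[
 \sigma_m\coloneqq-2\langle\Imn(\bar hH)\rangle,\qquad
 \sigma_p\coloneqq\langle\Ren(\bar h\partial_1H-\bar H\partial_1h)\rangle.
\]
Then
\begin{equation}\label{eq:interaction}
 \cM(h(\tau))-\cM(h(0))\ge\int_0^\tau\Big[2K(|h|)
 +\int_\R(\Phi*\sigma_m)j+\int_\R(\Phi*n)\sigma_p\Big]\dd t.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The identity.} Let
$\tilde e\coloneqq\langle|\partial_1h|^2\rangle$. For smooth $h$,
integrating the local mass and momentum laws in $x_\perp$ gives
\[
 \partial_tn=-2j'+\sigma_m,\qquad
 \partial_tj=\big(\tfrac12n''-2\tilde e\big)'+\sigma_p.
\]
Integration by parts then yields
\begin{equation}\label{eq:identity}
 \frac{\mathrm d}{\mathrm dt}\cM
 =2\int w\tilde e-2\int(\phi*j)j+\frac12\int(\phi*n')n'
 +\int(\Phi*\sigma_m)j+\int(\Phi*n)\sigma_p.
\end{equation}
In general, apply this to $P_{\le L}h$ with forcing $P_{\le L}H$,
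integrate in time, and let $L\to\infty$. By H\"older's inequality,
$n,n',j,\tilde e$ converge in $C_tL^1_{x_1}$, and $\sigma_m,\sigma_p$
converge in $L^1_{t,x_1}$. Since $\phi$ and $\Phi$ are bounded, the
integrated form of \eqref{eq:identity} passes to the limit.

\emph{Step 2: Removing the phase.} With $v=|h|$, we have
$(\Imn\bar h\partial_1h)^2=v^2(|\partial_1h|^2-(\partial_1v)^2)$ almost
everywhere. Cauchy--Schwarz in $x_\perp$ gives
$j^2\le n(\tilde e-e_1)$. Therefore
\[
 2j(x_1)j(y_1)\le n(y_1)(\tilde e-e_1)(x_1)+n(x_1)(\tilde e-e_1)(y_1),
\]
and so $\int(\phi*j)j\le\int w(\tilde e-e_1)$. The first two terms of
\eqref{eq:identity} thus add up to at least $2K(v)$. The third is
nonnegative because $\widehat\phi\ge0$.
\end{proof}

\section{Low-frequency bounds}\label{sec:low}

\subsection{Integrability of the nonlinearity}
Su and Zhao \cite[Lemma~3.1]{SZ} prove that $u\in L^\infty_tL^4_x$ by a
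recurrence modeled on \cite[Section~6]{KVfocus}. We need only an $L^5$
bound. For this, H\"older's inequality and a frequency envelope in the
sense of Tao \cite{TaoWM} suffice.

\begin{lemma}\label{lem:L5}
The function $f$ is bounded and continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
Put
\[
 c_L\coloneqq L^{-1/2}\sup_{t\ge0}\|P_Lu(t)\|_\infty,\qquad
 \omega_{L,M}\coloneqq\min\Big\{\frac LM,\frac ML\Big\}^{1/8},\qquad
 \gamma_L\coloneqq\sup_M\omega_{L,M}c_M.
\]
By Bernstein's inequality and \eqref{eq:eta}, $c_L$ is bounded and tends
to zero as $L\to0$. The same is then true of $\gamma_L$. Note also that
$\omega_{L,M}\gamma_M\le\gamma_L$. Interpolation with
$\|P_Mu\|_2\lesssim M^{-1}$ gives
\begin{equation}\label{eq:pieces}
 \|P_Mu\|_5\lesssim M^{-1/10}c_M^{3/5},\qquad
 \|P_Mu\|_8\lesssim M^{1/8}c_M^{3/4}.
\end{equation}

\emph{Step 1: A cubic recurrence.} Fix $L$ and let $l=P_{\le L/32}u$. We
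sum \eqref{eq:pieces} using $c_M\le\gamma_L/\omega_{L,M}$. The series
converge because $\frac3{40}<\frac1{10}$ and $\frac3{32}<\frac18$, and
we get
\[
 \|u-l\|_5\lesssim L^{-1/10}\gamma_L^{3/5},\qquad
 \|l\|_8\lesssim L^{1/8}\gamma_L^{3/4}.
\]
Since $\|u-l\|_2\lesssim L^{-1}$, it follows that
\[
 \|F(u)-F(l)\|_1\lesssim\|u-l\|_5^5+\|u-l\|_2\|l\|_8^4
 \lesssim L^{-1/2}\gamma_L^3.
\]
The Fourier support of $F(l)$ lies in $|\xi|\le5L/16$, so $P_LF(l)=0$.
Now apply $P_L$ to \eqref{eq:no-waste} with $\tau=t$, and use
\eqref{eq:dispersive}. As $\int_0^\infty\min\{L^3,s^{-3/2}\}\dd s=3L$,
we obtain
\begin{equation}\label{eq:cubic}
 c_L\le C\gamma_L^3.
\end{equation}

\emph{Step 2: Decay.} Choose $L_0$ so that $C\gamma_M^2\le\frac12$ for
$M\le L_0$. For $L\le L_0$, separate the ranges $M\le L_0$ and $M>L_0$
to find
\[
 \gamma_L\le C\sup_M\omega_{L,M}\gamma_M^3
 \le\max\big\{\tfrac12\gamma_L,\ C'(L/L_0)^{1/8}\big\}.
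\]
Hence $\gamma_L\lesssim L^{1/8}$, and \eqref{eq:cubic} improves this to
$c_L\lesssim L^{3/8}$. By \eqref{eq:pieces},
$\|P_Lu(t)\|_5\lesssim\min\{L^{1/8},L^{-1/10}\}$. So $\sum_LP_Lu$
converges in $L^5$ uniformly in time, and each term is continuous in
time.
\end{proof}

\subsection{Subtracting a free wave}
For $\tau>0$ and $0<\nu\le\infty$, define
\begin{equation}\label{eq:split}
 z(t)\coloneqq e^{\ii(t-\tau)\Delta}P_{\le\nu}u(\tau),\qquad
 h(t)\coloneqq u(t)-z(t),\qquad 0\le t\le\tau.
\end{equation}
Then
\[
 (\ii\partial_t+\Delta)h=-F(u),\qquad \|h(\tau)\|_2\lesssim\nu^{-1},
\]
where $h(\tau)=0$ if $\nu=\infty$. By (A) and (B), the hypotheses of
Lemma~\ref{lem:interaction} hold with $H=F(u)$.

\begin{lemma}\label{lem:free}
Uniformly in $\tau$ and $\nu$,
\begin{equation}\label{eq:mass}
 \int_0^\tau f(t)\|z(t)\|_\infty\dd t\lesssim\Theta(\tau),\qquad
 \sup_{0\le t\le\tau}\|h(t)\|_2^2\lesssim\nu^{-2}+\Theta(\tau).
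\end{equation}
If $\nu\le1$, then also
\begin{equation}\label{eq:z5}
 \|z(t)\|_5\lesssim(1+\tau-t)^{-1/10}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $P_{\le\nu}$ are uniformly bounded on $L^1$. Hence
\eqref{eq:no-waste} and the dispersive estimate give
\[
 \|z(t)\|_\infty\lesssim\int_\tau^\infty(s-t)^{-3/2}f(s)\dd s,
\]
which proves the first bound. Since $\bar uF(u)$ is real,
\[
 \frac{\mathrm d}{\mathrm dt}\|h\|_2^2=-2\Imn\int\bar hF(u)
 =2\Imn\int\bar zF(u).
\]
Integrating from $t$ to $\tau$ proves the second bound.

Now let $\nu\le1$ and $\mu=(1+\tau-t)^{-1/2}$. Then $P_Lz=0$ for
$L\ge4$. For $L\le2$, \eqref{eq:no-waste}, \eqref{eq:dispersive} and
Lemma~\ref{lem:L5} give
\[
 \|P_Lz(t)\|_\infty\lesssim\int_{\tau-t}^\infty\min\{L^3,s^{-3/2}\}\dd s
 \lesssim\min\{L,\mu\}.
\]
Interpolating with $\|P_Lz\|_2\lesssim L^{-1}$, we conclude that
$\|z(t)\|_5\lesssim\sum_L\min\{L,\mu\}^{3/5}L^{-2/5}\lesssim\mu^{1/5}$.
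\end{proof}

\subsection{Choice of the terminal time}
The integral $\Theta(\tau)$ involves all future values of $f$. We
measure them by
\[
 \beta(T)\coloneqq T^{1/2}\sup_{S\ge T}\frac1S\int_0^Sf^2\dd t,
\]
which is finite because $f$ is bounded.

\begin{lemma}\label{lem:average}
For each $T>0$ there is $\tau\in[T,2T]$ with
$\Theta(\tau)\lesssim\beta(T)$.
\end{lemma}

\begin{proof}
Insert $2f(t)f(s)\le f(t)^2+f(s)^2$ in \eqref{eq:Theta}, and in each
term integrate out the other variable. For $\tau\in[T,2T]$ this gives
\[
 \Theta(\tau)\lesssim\int_0^{4T}\frac{f(s)^2}{|s-\tau|^{1/2}}\dd s
 +T\int_{4T}^\infty\frac{f(s)^2}{s^{3/2}}\dd s.
\]
The mean of the first term over $\tau\in[T,2T]$ is at most
$CT^{-1/2}\int_0^{4T}f^2\le4C\beta(T)$. Splitting the second into the
intervals $[2^kT,2^{k+1}T]$ bounds it by
$C\sum_{k\ge2}2^{-k/2}\beta(T)$.
\end{proof}

\section{Coercivity of the interaction form}\label{sec:coercivity}

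\subsection{The Sobolev inequality in one direction}
The first lemma is a multiplicative form of the directional gap in
\cite[Proposition~4.3]{SZ}. Inequality \eqref{eq:aniso} also appears in
\cite{CH}.

\begin{lemma}\label{lem:direction}
If $\|\nabla v\|_2^2\le G$ and $E(v)\le E_1<E(W)$, then
\[
 \frac13\|v\|_6^6\le\Big(\frac{E_1}{E(W)}\Big)^2\|\partial_1v\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $A_1=\|\partial_1v\|_2^2$ and $A_\perp=\|\nabla_\perp v\|_2^2$.
Applying \eqref{eq:sharp} to $\lambda^{1/2}v(\lambda x_1,x_\perp)$ gives
$\lambda^2\|v\|_6^6\le G^{-2}(\lambda^2A_1+A_\perp)^3$. Optimizing in
$\lambda$, we find
\begin{equation}\label{eq:aniso}
 \frac13\|v\|_6^6\le\Big(\frac{3A_\perp}{2G}\Big)^2A_1.
\end{equation}
As $2E(v)=A_\perp+A_1-\frac13\|v\|_6^6$, every $v\in\dot H^1$ satisfies
\begin{equation}\label{eq:implication}
 A_\perp\le\tfrac23G\quad\Longrightarrow\quad A_\perp\le2E(v).
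\end{equation}
Under our hypotheses $\|v\|_6^6\le\|\nabla v\|_2^2$, so $E(sv)$ is
nondecreasing for $0\le s\le1$. If $A_\perp>\frac23G$, choose $s<1$ with
$s^2A_\perp=\frac23G$. Then \eqref{eq:implication}, applied to $sv$,
gives $E(v)\ge E(sv)\ge G/3=E(W)$, which is false. Hence
$A_\perp\le\frac23G$, and \eqref{eq:implication} gives
$A_\perp\le2E_1$. Substitute this in \eqref{eq:aniso}.
\end{proof}

\subsection{Two weighted inequalities}

\begin{lemma}\label{lem:weighted}
Let $R\ge1$, and let $v\in H^1$ be nonnegative with
$\|\nabla v\|_2^2\le G$. With absolute constants,
\begin{gather}
 wa_6\lesssim K(v)\,e_\perp\quad\text{almost everywhere on }\R,
 \label{eq:weighted}\\
 \|v\|_5^{10}\lesssim K(v)+K(v)^{1/2}.\label{eq:v5}
\end{gather}
\end{lemma}

\begin{proof}
Apply the planar inequality $\|g\|_2\lesssim\|\nabla_\perp g\|_1$ to
$g=v^{1+q/2}$. With Cauchy--Schwarz, this gives
\begin{equation}\label{eq:planar}
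 a_{q+2}\lesssim a_qe_\perp,\qquad q=3,4.
\end{equation}
The functions $n$ and $a_4$ lie in $W^{1,1}(\R)$, and Cauchy--Schwarz
gives
\begin{gather*}
 |n'|\le2(ne_1)^{1/2},\qquad |a_4'|\le4(a_6e_1)^{1/2},\qquad
 a_4\le(na_6)^{1/2},\\
 |w'|\le\phi*|n'|\le2w^{1/2}(\phi*e_1)^{1/2}.
\end{gather*}
In particular, $\sup a_4\le\|a_4'\|_1\lesssim1$.

Let $\mu\coloneqq\sup wa_4<\infty$. Since $\phi$ is even,
$\int n\,(\phi*e_1)=K(v)$. Also $V(v)\lesssim\mu$ by \eqref{eq:planar}.
Therefore
\[
 \mu\le\int w|a_4'|+\int|w'|a_4\le6V(v)^{1/2}K(v)^{1/2}
 \lesssim\mu^{1/2}K(v)^{1/2}.
\]
Thus $\mu\lesssim K(v)$, and \eqref{eq:weighted} follows from
\eqref{eq:planar}.

Next, $\phi(0)=1$, $|\phi'|\le\phi$ and $\phi*e_1\le G$. Hence
\[
 n(x_1)\le\int\big|\partial_{y_1}[\phi(x_1-y_1)n(y_1)]\big|\dd y_1
 \le w(x_1)+(\phi*|n'|)(x_1)\lesssim w(x_1)+w(x_1)^{1/2}.
\]
Since $a_4\lesssim1$, we get
$a_3^2\le na_4\lesssim\mu+\mu^{1/2}$. Finally,
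$\|v\|_5^5=\int a_5\lesssim\sup a_3$ by \eqref{eq:planar}. This proves
\eqref{eq:v5}.
\end{proof}

\subsection{Coercivity along the critical element}

\begin{proposition}\label{prop:coercive}
There are $R\ge1$ and $\theta,\nu_0\in(0,1)$, depending only on $u$,
with the following property. Let $h$ be given by \eqref{eq:split} with
$\nu\le\nu_0$. Then, for $0\le t\le\tau$, the function $v=|h(t)|$
satisfies
\begin{gather}
 2K(v)-\tfrac23V(v)\ge(1-\theta)K(v),\label{eq:coercive}\\
 f(t)^4\lesssim K(v)+(1+\tau-t)^{-2}.\label{eq:f4}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: The parameters.} Fix $E_1\in(E(u),E(W))$, and set
\[
 \theta\coloneqq(E_1/E(W))^2,\qquad
 \kappa\coloneqq\tfrac16\min_{\psi\in\cC}\|\psi\|_6^6>0.
\]
Let $\delta\in(0,1)$ be a number that will depend only on $\theta$. By
compactness and $N(t)\ge1$, there is $r\ge1$ such that
\[
 \int_{|x-x(t)|>r}|\nabla u(t)|^2\dd x\le\delta\kappa/4
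 \qquad\text{for all }t\ge0.
\]
Put $R\coloneqq2r/\delta$ and $J\coloneqq[x_1(t)-r,x_1(t)+r]$.

We have $\|\nabla(h-u)(t)\|_2\le\eta_\nu$ and $|\nabla v|\le|\nabla h|$.
By (C) and \eqref{eq:eta}, we can therefore choose $\nu_0$,
independently of $t$ and $\tau$, so that
\[
 \|\nabla v\|_2^2\le G,\qquad E(v)\le E_1,\qquad
 \|v\|_6^6\ge3\kappa,\qquad
 \int_{\R\setminus J}(e_1+e_\perp)\le\delta\kappa.
\]
Lemma~\ref{lem:direction} gives
$\kappa\le\frac13\int a_6\le\theta\int e_1$. In particular,
$\kappa\le G$ and $\int_Je_1\ge(1-\delta)\int e_1$.

\emph{Step 2: The core and the exterior.} The form of $\phi$ implies
$w(x_1)\le e^{|x_1-y_1|/R}w(y_1)$, so $\sup_Jw\le e^\delta\inf_Jw$.
Consequently,
\[
 \frac13\int_Jwa_6\le\theta\,\big(\sup_Jw\big)\int_\R e_1
 \le\frac{\theta e^\delta}{1-\delta}\int_Jwe_1
 \le\frac{\theta e^\delta}{1-\delta}K(v).
\]
Outside $J$, \eqref{eq:weighted} gives
$\frac13\int_{\R\setminus J}wa_6\le C\delta K(v)$ with $C$ absolute.
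Choose $\delta$ so that
$\frac{\theta e^\delta}{1-\delta}+C\delta\le\frac{1+\theta}2$. This
proves \eqref{eq:coercive}.

\emph{Step 3: The lower bound.} Lemma~\ref{lem:L5} and \eqref{eq:z5}
give $\|v\|_5\lesssim1$. Hence $\|v\|_5^{20}\lesssim K(v)$: this is
immediate if $K(v)\ge1$, and it follows from \eqref{eq:v5} otherwise.
Since $f^4\lesssim\|v\|_5^{20}+\|z\|_5^{20}$, another use of
\eqref{eq:z5} proves \eqref{eq:f4}.
\end{proof}

\section{The Morawetz estimate and the proof of the theorem}
\label{sec:morawetz}

Fix $R$, $\theta$ and $\nu_0$ as in Proposition~\ref{prop:coercive}.

\begin{proof}[Proof of Proposition~\ref{prop:morawetz}]
Given $\tau$, put $X\coloneqq1+\Theta(\tau)$. Define $z$ and $h$ by
\eqref{eq:split} with $\nu\coloneqq\nu_0X^{-1/2}$, and write $F=F(u)$.
By \eqref{eq:mass}, $\|h(t)\|_2^2\lesssim X$ on $[0,\tau]$. Since
$\|\nabla h\|_2\lesssim1$ and $\|w\|_\infty\le2R\|n'\|_1$, we have
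\begin{equation}\label{eq:sizes}
 \|\Phi*n\|_\infty\lesssim X,\qquad
 \|j\|_1+\|w\|_\infty\lesssim X^{1/2},\qquad
 |\cM(h)|\lesssim X^{3/2}.
\end{equation}

\emph{Step 1: The sources.} We have
$\Ren(\bar h\partial_1F-\bar F\partial_1h)
=\partial_1\Ren(\bar hF)-2\Ren(\bar F\partial_1h)$. Substitute $h=u-z$,
and use $\bar uF=|u|^6$ and
$6\Ren(\bar F\partial_1u)=\partial_1|u|^6$. The sources in
Lemma~\ref{lem:interaction} become
\begin{equation}\label{eq:sources}
 \sigma_m=2\langle\Imn(\bar zF)\rangle,\qquad
 \sigma_p=\big\langle\tfrac23|u|^6-\Ren(\bar zF)\big\rangle'
 +2\langle\Ren(\bar F\partial_1z)\rangle.
\end{equation}
For almost every $t$, the functions $|u|^6$ and $\bar zF$ lie in
$W^{1,1}(\R^3)$ by (B) and H\"older's inequality. We may therefore
integrate by parts. By convexity, $|u|^6\le|h|^6+6|F||z|$, and so
\[
 \int(\Phi*n)\sigma_p\ge-\tfrac23V(|h|)-5\|w\|_\infty f\|z\|_\infty
 -2\|\Phi*n\|_\infty f\|\partial_1z\|_\infty.
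\]
For the mass source,
\[
 \Big|\int(\Phi*\sigma_m)j\Big|\le2R\|j\|_1f\|z\|_\infty.
\]
Bernstein's inequality gives
$\|\partial_1z\|_\infty\lesssim\nu\|z\|_\infty\le X^{-1/2}\|z\|_\infty$.
By \eqref{eq:sizes} and \eqref{eq:coercive}, the integrand on the right
of \eqref{eq:interaction} is thus at least
\[
 (1-\theta)K(|h|)-CX^{1/2}f\|z\|_\infty.
\]

\emph{Step 2: Integration in time.} Combining \eqref{eq:interaction},
\eqref{eq:sizes} and \eqref{eq:mass}, we obtain
\[
 \int_0^\tau K(|h(t)|)\dd t\lesssim X^{3/2}+X^{1/2}\Theta(\tau)
 \lesssim X^{3/2}.
\]
Now integrate \eqref{eq:f4} over $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem is false, and let $u$ be given by
Proposition~\ref{prop:reduction}.

\emph{Step 1: $f$ belongs to $L^4(0,\infty)$.} For $S>0$, apply
Proposition~\ref{prop:morawetz} at the time $\tau\in[S,2S]$ given by
Lemma~\ref{lem:average}. With Cauchy--Schwarz, this yields
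\begin{equation}\label{eq:closing}
 \frac1S\Big(\int_0^Sf^2\Big)^2\le\int_0^Sf^4\lesssim(1+\beta(S))^{3/2}.
\end{equation}
If $S\ge T$, the definition of $\beta$ gives
$\beta(S)\le(S/T)^{1/2}\beta(T)$. Hence
\[
 \Big(\frac{T^{1/2}}S\int_0^Sf^2\Big)^2
 \lesssim\frac TS\Big(\frac ST\Big)^{3/4}(1+\beta(T))^{3/2}
 \le(1+\beta(T))^{3/2}.
\]
Taking the supremum over $S\ge T$, we find
$\beta(T)^2\lesssim(1+\beta(T))^{3/2}$. As $\beta(T)$ is finite, it is
bounded uniformly in $T$. Then \eqref{eq:closing} gives
$\int_0^\infty f^4<\infty$.

\emph{Step 2: The solution vanishes.} For $0<S_0<S$,
\[
 S^{-1/2}\int_0^Sf^2\le S^{-1/2}\int_0^{S_0}f^2
 +\Big(\int_{S_0}^\infty f^4\Big)^{1/2}.
\]
So $S^{-1/2}\int_0^Sf^2\to0$ as $S\to\infty$, and therefore
$\beta(T)\to0$ as $T\to\infty$. Lemma~\ref{lem:average} provides
$\tau_n\to\infty$ with $\Theta(\tau_n)\to0$. By \eqref{eq:mass} with
$\nu=\infty$,
\[
 \|u(0)-e^{-\ii\tau_n\Delta}u(\tau_n)\|_2^2\lesssim\Theta(\tau_n)\to0.
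\]
In view of \eqref{eq:weak}, this means that $u(0)=0$, which contradicts
$0\notin\cC$.
\end{proof}

\end{document}
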